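\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\co}{\mathsf c}
\newcommand{\So}{\mathfrak S^1}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[One dimensional Hartree-Fock with Coulomb interaction]{Long range scattering for the one dimensional Hartree-Fock equation with Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

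\begin{document}

\begin{abstract}
We study the Hartree-Fock equation on the line with the soft Coulomb potential or the bare potential $1/|x|$, for density matrices of arbitrary rank. Small data in $\Sigma=H^1\cap H^{0,1}$ decay at the linear rate and follow, in logarithmic time, a resonant equation that does not depend on the regularisation of the potential. Conversely, every small solution of the resonant equation is reached, with no loss of regularity in either direction. In general the asymptotics are neither linear nor given by a phase correction. This answers a question of Yang and You. For large data and repulsive interaction, the rescaled density converges in $L^1$. The proofs build on the cancellation between the direct and exchange terms used by Mal\'ez\'e for short range potentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hartree-Fock equation and its formulation for fields}\label{subsec:eq}

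We are interested in the large time behaviour of
\begin{equation}\label{HFop}
i\partial_t\gamma=[-\tfrac12\partial_x^2+h^w_\gamma,\gamma],
\end{equation}
where $\gamma\ge0$ is a trace class operator on $L^2(\R)$ with density $\rho(x)=\gamma(x,x)$, and
$$
h^w_\gamma u(x)=\int\big(\rho(x+z)u(x)-\gamma(x,x+z)u(x+z)\big)\,dw(z)
$$
collects the direct and exchange terms. Write $d\co=dz/|z|$. Throughout the paper,
\begin{equation}\label{hyp}
w=\lambda\co+\mu,\qquad \int|z|^\eta\,d|\mu|(z)<\infty\quad\text{for some }0<\eta\le\tfrac14,
\end{equation}
where $\lambda\in\R$ and $\mu$ is a real, even, possibly infinite Radon measure on $\R\setminus\{0\}$. The main examples are
\begin{equation}\label{soft}
w(z)=\frac{\lambda}{\sqrt{a^2+z^2}},\qquad a\ge0 .
\end{equation}
For $a>0$ this is the soft Coulomb potential, the standard interaction in one dimensional models of electrons (see the references in \cite{YY}). For $a=0$ the direct and exchange terms are both infinite and only their difference has a meaning. This bare model is used in quantum chemistry \cite{BLG}.

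Let $\cH$ be a separable complex Hilbert space. To $X\in L^2(\R;\cH)$ we associate the operator $\gamma_X$ with kernel $\langle X(y),X(x)\rangle$. It solves \eqref{HFop} if
\begin{equation}\label{HF}
i\partial_tX=-\tfrac12\partial_x^2X+\cN_w(X),
\end{equation}
where
$$
\cN_w(X)(x)=\int n\big(X(x),X(x+z)\big)\,dw(z),\qquad n(u,v)=|v|^2u-\langle v,u\rangle v .
$$
The choice $\cH=L^2(\Omega)$ gives the random fields of \cite{M}, and $\cH=\ell^2$ gives the usual system of orbitals. By the solution of \eqref{HFop} with datum $\gamma_0$ we mean $\gamma_{X(t)}$, where $X$ solves \eqref{HF} with $\cH=\ell^2$ and $\gamma_{X(0)}=\gamma_0$. It does not depend on the choice of $X(0)$ (Section \ref{sec:op}), and for bounded $w$ it is the solution constructed in \cite{BDF}.

\subsection{Long range scattering for Hartree and Hartree-Fock equations}

Small solutions of the cubic Schr\"odinger equation on the line, and of the Coulomb Hartree equation in dimension $d\ge2$, scatter after a phase correction of size $\log t$; see \cite{O,HN,KP}. For the Coulomb Hartree-Fock equation in dimension $d\ge2$, the small data theory is due to Wada \cite{W} in finite rank. Kawamoto, Lee, Yang and You \cite{KLYY} recently treated infinite rank. They describe the asymptotics by a resonant Hartree-Fock equation, and they exclude linear scattering when the rank is at least two. These works use the local integrability of $1/|x|$, which fails on the line.

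In dimension one, Mal\'ez\'e \cite{M} observed that the direct and exchange terms cancel at the space-time resonance, and deduced linear scattering for small localised data when $w$ is a finite measure. This excludes \eqref{soft}. For the scalar Hartree equation with the soft Coulomb potential, Yang and You \cite{YY} found a phase correction of size $(\log t)^2$, for small and exponentially localised data. In \cite[Section 1.6]{YY} they note that this term formally disappears from \eqref{HFop}. They ask whether the cancellation can be justified for the soft Coulomb potential and, if so, whether what remains produces a logarithmic phase or linear scattering. To our knowledge, even the decay of small solutions of \eqref{HFop}, \eqref{soft} at the linear rate was open.

\subsection{Cancellation on the diagonal}

In physical space, the cancellation of \cite{M} is the identity $n(u,u)=0$. It makes $\cN:=\cN_\co$ well defined on $H^1$. It also makes $\mu$ a short range perturbation, since in the variable $x/t$ this measure concentrates at $z=0$. One is led to the resonant equation, in the time $s=\log t$,
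\begin{equation}\label{res}
i\partial_sW=\lambda\cN(W),
\end{equation}
or, for $\Gamma=\gamma_W$,
\begin{equation}\label{resop}
i\partial_s\Gamma=\lambda[h^\co_\Gamma,\Gamma].
\end{equation}
The operators $S=\kb WW$ on $\cH$ then solve a continuous Heisenberg spin chain:
\begin{equation}\label{spin}
\partial_sS(x)=i\lambda\int\frac{[S(y),S(x)]}{|x-y|}\,dy .
\end{equation}

A single use of the cancellation does not close the estimates. It bounds the growth rate of the $H^1$ norm, and of the difference of two solutions, by a quantity containing $\log\|W\|_{H^1}$. This loss is too large to be compensated by a remainder that decays like a power of $t$. We remove it by writing $1/|x-y|$ as a superposition of indicator functions of intervals, following Fefferman and de la Llave \cite{FdL} (see also \cite{HS}).

On each interval, the energy flux is then the imaginary part of a quadratic form that vanishes on rank one operators and is real on skew-adjoint ones. What survives is cubic in the oscillation of $W$ (Lemma \ref{lem:Q}). The same decomposition shows that \eqref{spin} is Lipschitz in a norm of negative order, with a constant that depends only on $\|W\|_\infty$ (Lemma \ref{lem:spin}).

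\subsection{Main results}

We set
$$
\delta=\tfrac12\min(\eta,\tfrac1{16}),\qquad
\widetilde\gamma(t)=\mathcal Fe^{-it\partial_x^2/2}\gamma(t)e^{it\partial_x^2/2}\mathcal F^{-1},
$$
and we let $\mathcal B_\varepsilon$ be the set of $\gamma\ge0$ with $\Tr((1+x^2-\partial_x^2)\gamma)\le\varepsilon^2$. All solutions below are global, by Theorem \ref{th:cauchy}.

\begin{theorem}\label{th:op}
Assume \eqref{hyp}. There are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. If $\gamma(0)\in\mathcal B_\varepsilon$, the solution of \eqref{HFop} satisfies
$$
\|\rho(t)\|_{L^\infty}\le C\varepsilon^2(1+t)^{-1},\qquad t\ge0,
$$
and there is a unique solution of \eqref{resop} with $\Gamma(0)\in\mathcal B_{C\varepsilon}$ such that
\begin{equation}\label{scatop}
\|\widetilde\gamma(t)-\Gamma(\log t)\|_{\So}\le C\varepsilon^4t^{-\delta},\qquad t\ge1 .
\end{equation}
Conversely, for every $\Gamma(0)\in\mathcal B_\varepsilon$ there is a unique $\gamma(0)\in\mathcal B_{C\varepsilon}$ for which \eqref{scatop} holds.
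\end{theorem}

It is deduced from the corresponding statement for fields.

\begin{theorem}\label{th:field}
Assume \eqref{hyp}. There are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. If $\|X(0)\|_\Sigma\le\varepsilon$, the solution of \eqref{HF} satisfies $\|X(t)\|_\infty\le C\varepsilon(1+t)^{-1/2}$ for $t\ge0$, and there is a unique solution $W\in C(\R;\Sigma)$ of \eqref{res} with $\|W(0)\|_\Sigma\le C\varepsilon$ such that
\begin{equation}\label{scat}
\|e^{it\xi^2/2}\hat X(t)-W(\log t)\|_2\le C\varepsilon^3t^{-\delta},\qquad t\ge1 .
\end{equation}
The same difference is at most $C\varepsilon^2t^{-\delta/3}$ in $L^\infty$. Conversely, if $\|W(0)\|_\Sigma\le\varepsilon$, there is a unique $X(0)$ with $\|X(0)\|_\Sigma\le C\varepsilon$ for which \eqref{scat} holds.
\end{theorem}

\begin{remark}
Both signs of $\lambda$ are allowed, and \eqref{res} does not depend on $\mu$. The asymptotic state lies in the same space as the datum, whereas in \cite{M} it lies in $H^\theta\cap H^{0,\theta}$ with $\theta<1$. The exponent $\delta$ is not optimised.
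\end{remark}

\begin{remark}
Small data are equivalent to weak coupling. For $w=\lambda/|z|$, the symmetry $X\mapsto\ell X(\ell^2t,\ell x)$ sends $\ell^{-1/2}X_0(x/\ell)$ to $\ell^{1/2}X_0$. The results therefore apply, at fixed coupling, to any Slater determinant with orbitals in $\Sigma$ once it is sufficiently compressed.
\end{remark}

The next theorem shows that neither alternative proposed in \cite{YY} can replace \eqref{resop}.

\begin{theorem}\label{th:rigid}
Let $\lambda\ne0$ and $c>0$. Let $\gamma,\Gamma$ be as in Theorem \ref{th:op}, with $\varepsilon$ small depending on $w$ and $c$.
\begin{enumerate}
\item[(i)] There is $\Gamma_+$ with $\|\widetilde\gamma(t)-\Gamma_+\|_{\So}=O(t^{-c})$ if and only if $\gamma(0)$ has rank at most one.
\item[(ii)] Suppose that $\|e^{i\Phi(t)}\widetilde\gamma(t)e^{-i\Phi(t)}-\Gamma_+\|_{\So}=O(t^{-c})$ for some $\Gamma_+$ and some real function $\Phi(t,\xi)$. Then $|\Gamma(s,\xi,\xi')|$ is independent of $s\ge0$. This last property fails for $\Gamma=\gamma_W$ when $W(0)$ belongs to an open dense subset of $\Sigma$.
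\item[(iii)] There are arbitrarily small data of rank two for which $\widetilde\gamma(t)$ has no limit in $\So$.
\end{enumerate}
\end{theorem}

Our last result needs no smallness.

\begin{theorem}\label{th:large}
Let $w$ be given by \eqref{soft} with $\lambda>0$, and let $X(0)\in\Sigma$. Then $t\rho(t,t\,\cdot)$ converges in $L^1(\R)$ to some $\rho_\infty$ as $t\to\infty$. Moreover, set $S(s,x)=t\kb{X(t,tx)}{X(t,tx)}$ with $t=e^s$. Every sequence $s_n\to\infty$ has a subsequence along which $S(s_n+\cdot)$ converges in $L^1(\R;\So(\cH))$, locally uniformly in time, to a weak solution of \eqref{spin} with trace $\rho_\infty$.
\end{theorem}

\begin{remark}
Weak solutions are defined in Section \ref{sec:large}. For large data we prove neither the pointwise decay nor the convergence to a single orbit. In Theorem \ref{th:rigid}, parts (i) and (ii) assume a power rate, which \cite{KLYY} does not need for the analogue of (i) in dimension $d\ge2$. As in \cite{M,YY,KLYY}, the fermions are spinless.
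\end{remark}

\subsection{Notations}

The Fourier transform $\mathcal Ff=\hat f$ is unitary, and inner products are antilinear in the first variable. Function spaces are $\cH$-valued unless the context says otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm, and $\|f\|_\Sigma^2=\|f\|_{H^1}^2+\|xf\|_2^2$. We often use $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$. The trace class is denoted by $\So$. Implicit constants may depend on $w$. We set
$$
S_f=\kb ff,\qquad \delta_zf=f-f(\cdot+z),\qquad J=x+it\partial_x .
$$
For $u,v\in\cH$, let $u\wedge v=2^{-1/2}(u\otimes v-v\otimes u)$. Then
\begin{equation}\label{wedge}
\begin{gathered}
\langle g,n(u,v)\rangle=\langle g\wedge v,u\wedge v\rangle,\qquad |n(u,v)|=|v|\,|u\wedge v|,\\
|u\wedge v|\le|u|\min(|v|,|u-v|).
\end{gathered}
\end{equation}
For a real even measure $\nu$, we write $[\nu]_b=\int|z|^bd|\nu|$ and, with $y=x+z$,
\begin{align*}
\cP_\nu(f)&=\iint|f(x)\wedge f(y)|^2\,dx\,d\nu(z),\\
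\cQ_\nu(f;h)&=\im\iint\langle h(x)\wedge h(y),f(x)\wedge f(y)\rangle\,dx\,d\nu(z).
\end{align*}
Finally, $\cQ(f)=\cQ_\co(f;f')$.

\subsection{Organization of the paper}

Section \ref{sec:sol} states the Cauchy theory and the main a priori bound, which is proved in Section \ref{sec:apriori}. Theorem \ref{th:field} is proved in Section \ref{sec:field}, Theorems \ref{th:op} and \ref{th:rigid} in Section \ref{sec:op}, and Theorem \ref{th:large} in Section \ref{sec:large}. The Cauchy theory is proved in the appendix.

\section{Solutions of \eqref{HF} and \eqref{res}}\label{sec:sol}

\begin{theorem}\label{th:cauchy}
For any datum in $\Sigma$, prescribed at any time, each of \eqref{HF} and \eqref{res} has a unique solution in $C(\R;\Sigma)$. Both flows commute with the unitary operators of $\cH$ and conserve $\int S_f\,dx$, hence the $L^2$ norm. On bounded time intervals they are Lipschitz for the $L^2$ distance on sets of data bounded in $H^1$. Moreover:
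\begin{enumerate}
\item[(i)] $\frac d{dt}\|JX\|_2^2=2\cQ_w(X;iJX)$, and $\sup_t\|X(t)\|_{H^1}\lesssim\|X(t_0)\|_{H^1}$ whenever $\|X(t_0)\|_{H^1}\le1$;
\item[(ii)] $\frac d{ds}\|W'\|_2^2=2\lambda\cQ(W)$, and $|W(s,\xi)|$ is independent of $s$.
\end{enumerate}
\end{theorem}

The \emph{profile} of a solution of \eqref{HF} is
$$
F(s)=e^{it\xi^2/2}\hat X(t),\qquad t=e^s\ge1 .
$$
We fix $0<\alpha\le\delta/50$; smallness thresholds may depend on $\alpha$. In analogy with \cite{HN,KP,M}, for an interval $I\subset[0,\infty)$ we set
$$
\|F\|_{\cX(I)}=\sup_{s\in I}\big(\|F(s)\|_2+\|F(s)\|_\infty+e^{-\alpha s}\|F'(s)\|_2\big).
$$
A prime on a field always denotes the spatial derivative.

\begin{proposition}\label{prop:apriori}
Let $F$ be a profile or a solution of \eqref{res}. If $\|F(0)\|_\Sigma\le\varepsilon$ and $\varepsilon$ is small, then $\|F\|_{\cX([0,\infty))}\le4\varepsilon$ and $\sup_{s\ge0}\|\xi F(s)\|_2\lesssim\varepsilon$.
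\end{proposition}

We first record two direct consequences of the cancellation.

\begin{lemma}\label{lem:tri}
Let $\frac78\le p\le1$, $-\frac18\le r\le p$ and $0\le b\le\frac14$. If $[\nu]_b<\infty$, then $\cN_\nu(f)=\cT_\nu(f,f,f)$ for a real-trilinear map such that, for $j=1,2,3$,
$$
\|\cT_\nu(f_1,f_2,f_3)\|_{H^{r-b}}\lesssim[\nu]_b\,\|f_j\|_{H^r}\prod_{l\ne j}\|f_l\|_{H^p}.
$$
For $\nu=\co$ and $b>0$, the same holds with a constant $C_b$ in place of $[\nu]_b$.
\end{lemma}

\begin{proof}
We use the product law $\|uv\|_{H^\sigma}\lesssim\|u\|_{H^q}\|v\|_{H^\sigma}$, valid for $q>\frac12$ and $|\sigma|\le q$. It extends to bounded multilinear maps between Hilbert spaces, by taking norms inside the convolutions on the Fourier side.

Since $n(u,v)=n(u-v,v)$, we may define $\cT_\nu(f_1,f_2,f_3)(x)$ as
$$
\int\Big(\langle f_1(x+z),f_2(x+z)\rangle\,\delta_zf_3(x)-\langle f_1(x+z),\delta_zf_3(x)\rangle f_2(x+z)\Big)d\nu(z).
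$$
We have $\|\delta_zf\|_{H^{\sigma-b}}\lesssim|z|^b\|f\|_{H^\sigma}$ for every $\sigma$. The product law with $q=p-b\ge\frac58$ and $\sigma=r-b$ gives the first claim.

For $\nu=\co$, this handles $|z|\le1$. With $k(z)=|z|^{-1}1_{|z|>1}$, we polarise the rest as
$$
(k*\langle f_1,f_2\rangle)f_3-(k*\kb{f_2}{f_1})f_3 .
$$
Let $B$ be $\langle f_1,f_2\rangle$, or the Hilbert-Schmidt valued function $\kb{f_2}{f_1}$. Since $|\hat k(\xi)|\lesssim1+\log_+(1/|\xi|)$, we have for $|\sigma|\le p$
$$
\|k*B\|_{H^\sigma}\lesssim\|B\|_{H^\sigma}+\sup_{|\xi|\le1}|\hat B(\xi)|\lesssim\|f_1\|_{H^\sigma}\|f_2\|_{H^p},
$$
and likewise with $f_1,f_2$ exchanged. One more use of the product law concludes.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $f,g\in H^1$, $h\in L^2$ and $0\le b\le\frac12$. Then
\begin{equation}\label{Qb}
\begin{aligned}
|\cQ_\nu(f;h)|&\le[\nu]_b\|f\|_\infty^{2-2b}\|f'\|_2^{2b}\|h\|_2^2,\\
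|\cQ_\co(f;h)|&\lesssim\|f\|_{H^1}^2\|h\|_2^2 .
\end{aligned}
\end{equation}
The integrals converge absolutely and are continuous on $H^1\times L^2$. If $[\nu]_b<\infty$ or $\nu=\co$, then
\begin{equation}\label{diff}
\im\langle f-g,\cN_\nu(f)-\cN_\nu(g)\rangle_{L^2}=\int_0^1\cQ_\nu\big(g+\theta(f-g);f-g\big)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wedge}, $|f(x)\wedge f(x+z)|\le\|f\|_\infty\min(\|f\|_\infty,|z|^{1/2}\|f'\|_2)$. This gives the first bound and handles the part $|z|\le1$ of $\co$. The part $|z|>1$ contributes at most $\|f\|_2^2\|h\|_2^2$. Continuity follows from the same bounds, by multilinearity.

Let $\nu$ be finite. By \eqref{wedge},
$$
\langle h,\cN_\nu(f)\rangle=\iint\langle h(x)\wedge f(y),f(x)\wedge f(y)\rangle\,dx\,d\nu .
$$
Differentiate with respect to $f$ in the direction $h$, and symmetrise in $x,y$. The result is the integral of
$$
\langle h(x)\wedge h(y),f(x)\wedge f(y)\rangle+\tfrac12|h(x)\wedge f(y)+f(x)\wedge h(y)|^2 .
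$$
Hence
\begin{equation}\label{lin}
\im\langle h,D\cN_\nu(f)h\rangle=\cQ_\nu(f;h),
\end{equation}
which gives \eqref{diff}. The general case follows by truncating $\nu$.
\end{proof}

\section{Proof of Proposition \ref{prop:apriori}}\label{sec:apriori}

\subsection{Setting the equation for the profile}

Let $t=e^s$ and $U_s=e^{-i\partial_\xi^2/(2t)}$. The factorisation of the free group gives
\begin{equation}\label{fact}
X(t,x)=(it)^{-1/2}e^{ix^2/(2t)}v(s,x/t),\qquad v=U_sF .
\end{equation}
Let $\mu_s$ be the image of $\mu$ under $z\mapsto z/t$, and let $w_s=\lambda\co+\mu_s$. Then $[\mu_s]_\eta=e^{-\eta s}[\mu]_\eta$. Since $\co$ is invariant under dilations, \eqref{HF} becomes
\begin{equation}\label{eqv}
i\partial_sv=-\tfrac12e^{-s}v''+\cN_{w_s}(v).
\end{equation}
Equivalently,
\begin{equation}\label{prof}
i\partial_sF=\lambda\cN(F)+R_s(F),
\end{equation}
where
$$
R_s(f)=\lambda\big(U_s^{-1}\cN(U_sf)-\cN(f)\big)+U_s^{-1}\cN_{\mu_s}(U_sf).
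$$
Under \eqref{fact}, $iJX$ corresponds to $-v'$. So $\|JX\|_2=\|v'\|_2=\|F'\|_2$, and Theorem \ref{th:cauchy}(i) reads
\begin{equation}\label{flux}
\frac d{ds}\|F'\|_2^2=2\cQ_{w_s}(v;v').
\end{equation}
We shall use, for $0\le\theta\le1$ and $\sigma\in\R$,
\begin{equation}\label{U}
\begin{aligned}
\|(U_s^{\pm1}-1)f\|_{H^{\sigma-\theta}}&\lesssim e^{-\theta s/2}\|f\|_{H^\sigma},\\
\|(U_s-1)f\|_\infty&\lesssim e^{-s/4}\|f\|_{H^1}.
\end{aligned}
\end{equation}
The first bound is read on the symbol, and the second follows from it by interpolation.

\subsection{Estimate on $R$}

\begin{lemma}\label{lem:R}
For $r\in\{0,1\}$ and $s\ge0$,
$$
\|R_s(f)-R_s(g)\|_{H^{r-1/4}}\lesssim e^{-2\delta s}\big(\|f\|_{H^1}+\|g\|_{H^1}\big)^2\|f-g\|_{H^r}.
$$
In particular, $\|R_s(f)\|_{H^{3/4}}\lesssim e^{-2\delta s}\|f\|_{H^1}^3$.
\end{lemma}

\begin{proof}
It suffices to estimate the associated trilinear map, with one argument in $H^r$ and the others in $H^1$. For the term containing $\mu_s$, Lemma \ref{lem:tri} with $p=1$ and $b=\eta$ gives the factor $e^{-\eta s}$. With $\cT=\cT_\co$ and $U=U_s$, the other term is $\lambda$ times
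\begin{multline*}
(U^{-1}-1)\cT(Uf_1,Uf_2,Uf_3)+\cT((U-1)f_1,Uf_2,Uf_3)\\
+\cT(f_1,(U-1)f_2,Uf_3)+\cT(f_1,f_2,(U-1)f_3).
\end{multline*}
We apply Lemma \ref{lem:tri} with $b=\frac18$. The exponents $(r,p)$ are $(r,1)$ for the first summand and $(r-\frac18,\frac78)$ for the others. In each case, \eqref{U} with $\theta=\frac18$ provides a factor $e^{-s/16}$.
\end{proof}

\subsection{Estimate on $\cQ$}

This is the central estimate of the paper.

\begin{lemma}\label{lem:Q}
If $f,g\in H^1$ and $\|f\|_\infty,\|g\|_\infty\le K$, then
$$
|\cQ(f)-\cQ(g)|\lesssim K^{3/2}\|f-g\|_\infty^{1/2}\big(\|f'\|_2^2+\|g'\|_2^2\big).
$$
In particular, $|\cQ(f)|\lesssim\|f\|_\infty^2\|f'\|_2^2$.
\end{lemma}

\begin{proof}
\textbf{Decomposition over intervals.} Write $I=[x_0,x_0+r]$ and $dI=dx_0\,dr$. Then
\begin{equation}\label{FdL}
\frac1{|x-y|}=2\int_{|x-y|}^\infty\frac{r-|x-y|}{r^3}\,dr=2\int1_I(x)1_I(y)\frac{dI}{|I|^3}.
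\end{equation}
Set $T=\int_I\kb f{f'}\,dx\in\So(\cH)$. The integrand of $\cQ(f)$ is the imaginary part of
$$
\langle f'(x),f(x)\rangle\langle f'(y),f(y)\rangle-\langle f'(x),f(y)\rangle\langle f'(y),f(x)\rangle .
$$
By Lemma \ref{lem:diff} we may use Fubini's theorem, and we get
$$
\cQ(f)=2\int\im\big((\Tr T)^2-\Tr T^2\big)\frac{dI}{|I|^3}.
$$

\textbf{The two cancellations.} Define
$$
m_f=\frac{f(x_0)+f(x_0+r)}2,\qquad d_f=f(x_0+r)-f(x_0),
$$
and $A_f=\int_I\kb{f-m_f}{f'}\,dx$, so that $T=\kb{m_f}{d_f}+A_f$. The function $f-m_f$ takes opposite values at the two ends of $I$. Therefore
$$
A_f+A_f^*=\Big[\kb{f-m_f}{f-m_f}\Big]_{x_0}^{x_0+r}=0 .
$$
(The operator $A_f$ is the L\'evy area of the path $f|_I$.) The form $(\Tr T)^2-\Tr T^2$ vanishes on rank one operators and is real on skew-adjoint ones. Only the cross term remains:
\begin{equation}\label{area}
\cQ(f)=4\int\im\big(\langle d_f,m_f\rangle\Tr A_f-\langle d_f,A_fm_f\rangle\big)\frac{dI}{|I|^3}.
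\end{equation}

\textbf{Conclusion.} Let $\kappa=\|f-g\|_\infty\le2K$, and set
$$
M=M(x_0)=\sup_{r>0}\frac1r\int_I(|f'|+|g'|),\quad \omega=\min(rM,K),\quad\tilde\omega=\min(rM,\kappa).
$$
For $f$, and likewise for $g$, we have
$$
|m_f|\le K,\qquad|d_f|\lesssim\omega,\qquad\|A_f\|_{\So}\lesssim\omega\,rM .
$$
Let $h=(f-m_f)-(g-m_g)$, so that $|h|\lesssim\tilde\omega$ on $I$. An integration by parts, whose boundary terms again cancel, gives
$$
A_f-A_g=\int_I\big(\kb h{f'}-\kb{g'}h\big)dx .
$$
Thus
$$
|m_f-m_g|\le\kappa,\qquad|d_f-d_g|\lesssim\tilde\omega,\qquad\|A_f-A_g\|_{\So}\lesssim\tilde\omega\,rM .
$$
Since $\kappa\omega\le2K\tilde\omega$, the integrands in \eqref{area} for $f$ and $g$ differ by $O(K\omega\tilde\omega\,rM)$. With $u=rM$ and $\tilde\omega\le(\kappa u)^{1/2}$,
$$
\int_0^\infty K\omega\tilde\omega\,rM\frac{dr}{r^3}\le K\kappa^{1/2}M^2\int_0^\infty\frac{\min(u,K)}{u^{3/2}}du=4K^{3/2}\kappa^{1/2}M^2 .
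$$
We integrate in $x_0$ and use the $L^2$ boundedness of the Hardy-Littlewood maximal function. The last assertion is the case $g=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $F$ be a profile. By \eqref{wedge}, $\langle F,\cN(F)\rangle$ is real at every point. So \eqref{prof} and Lemma \ref{lem:R} give
\begin{equation}\label{ap1}
\|F(s)\|_\infty\le\|F(0)\|_\infty+C\int_0^se^{-2\delta\tau}\|F(\tau)\|_{H^1}^3d\tau .
\end{equation}
By \eqref{Qb}, $|\cQ_{\mu_s}(v;v')|\lesssim e^{-\eta s}\|F\|_{H^1}^4$. By Lemma \ref{lem:Q} and \eqref{U}, $|\cQ(v)-\cQ(F)|\lesssim e^{-s/8}\|F\|_{H^1}^4$. Hence \eqref{flux} yields
\begin{equation}\label{ap2}
\Big|\frac d{ds}\|F'\|_2^2-2\lambda\cQ(F)\Big|\lesssim e^{-2\delta s}\|F\|_{H^1}^4 .
\end{equation}
By Theorem \ref{th:cauchy}(ii), \eqref{ap1} and \eqref{ap2} also hold for solutions of \eqref{res}.

Suppose that $\|F(s)\|_{H^1}\le2\varepsilon e^{\alpha s}$ on $[0,s_1]$. On that interval, \eqref{ap1} gives $\|F\|_\infty\le2\varepsilon$. Then \eqref{ap2}, Lemma \ref{lem:Q} and the conservation of the $L^2$ norm give $\frac d{ds}\|F\|_{H^1}^2\lesssim\varepsilon^2\|F\|_{H^1}^2$. Thus
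$$
\|F(s)\|_{H^1}\le\varepsilon e^{C\varepsilon^2s}\le\varepsilon e^{\alpha s}.
$$
By continuity these bounds hold for all $s\ge0$. The bound on $\xi F$ is contained in Theorem \ref{th:cauchy}, since $\|\xi F\|_2=\|X'\|_2$ for a profile.
\end{proof}

\section{Proof of Theorem \ref{th:field}}\label{sec:field}

For $h\in L^1(\R;\So(\cH))$ and a bounded interval $L$, we set
$$
h_L=\int_Lh\,dx,\qquad\|h\|_*=\sup_L|L|^{-1/4}\|h_L\|_{\So}.
$$
This norm is invariant under taking adjoints.

\begin{lemma}\label{lem:star}
For $f,g\in L^2$ and $\ell>0$,
\begin{align}
\|S_f-S_g\|_*&\le(\|f\|_4+\|g\|_4)\|f-g\|_2,\label{st1}\\
\big\|\kb fg\big\|_*&\lesssim\|f\|_{H^{-1/4}}\|g\|_{H^{3/4}},\label{st2}\\
\sup_x\Big\|\int_{|z|>\ell}h(x+z)\frac{dz}{|z|}\Big\|_{\So}&\lesssim\ell^{-3/4}\|h\|_* .\label{st3}
\end{align}
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. For the second, Plancherel's formula gives
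$$
\Big\|\int_L\kb fg\Big\|_{\So}\le\|f\|_{H^{-1/4}}\|1_Lg\|_{H^{1/4}} .
$$
We have $\|1_L\|_{\dot H^{1/4}}=C|L|^{1/4}$. For $|L|\le1$, the product law gives $\|1_Lg\|_{H^{1/4}}\lesssim|L|^{1/4}\|g\|_{H^{3/4}}$. For $|L|>1$, the characterisation of $H^{1/4}$ by differences gives $\|1_Lg\|_{H^{1/4}}\lesssim\|g\|_{H^{1/4}}+|L|^{1/4}\|g\|_\infty$, which suffices. The third bound follows from $|z|^{-1}1_{|z|>\ell}=\int_\ell^\infty1_{\ell<|z|<r}\,r^{-2}dr$.
\end{proof}

\begin{lemma}\label{lem:spin}
For $j=1,2$, let $F_j\in C([s_0,s_1];H^1)$ solve $i\partial_sF_j=\lambda\cN(F_j)+r_j$, with $r_j$ bounded in $H^{3/4}$ and $\|F_j\|_\infty\le K$. Then $h=S_{F_1}-S_{F_2}$ satisfies
$$
\|h(s)\|_*\le\|h(s_1)\|_*+C\int_s^{s_1}\Big(K^2\|h\|_*+\big\|\kb{r_1}{F_1}-\kb{r_2}{F_2}\big\|_*\Big)d\tau .
$$
\end{lemma}

\begin{proof}
Each $S^j=S_{F_j}$ solves \eqref{spin} with the source $e^j=-i\kb{r_j}{F_j}+i\kb{F_j}{r_j}$. The integral in \eqref{spin} converges absolutely, since $S^j$ is integrable and H\"older continuous. Integrating over $L$ and using \eqref{FdL}, we get
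$$
\partial_sS^j_L=2i\lambda\int[S^j_I,S^j_{I\cap L}]\frac{dI}{|I|^3}+e^j_L .
$$
Intervals $I$ contained in $L$ or disjoint from $L$ do not contribute. We subtract the two equations and use $\|S^j_I\|_{\So}\le K^2|I|$.

If $I\supset L$, the difference of the commutators is $[S^1_I,h_L]+[h_I,S^2_L]$. The first term contributes $i[B_L,h_L]$, where
$$
B_L=2\lambda\int_{I\supset L}S^1_I\,\frac{dI}{|I|^3}
$$
is bounded, self-adjoint and continuous in $s$. The second contributes, in trace norm, at most
$$
CK^2\|h\|_*\int_{|L|}^\infty|L|\,r^{1/4}\,\frac{r-|L|}{r^3}\,dr\lesssim K^2|L|^{1/4}\|h\|_* .
$$

In the remaining case, $I$ contains exactly one endpoint of $L$. Then $I\setminus L$ is an interval, and $[S^j_I,S^j_{I\cap L}]=[S^j_{I\setminus L},S^j_{I\cap L}]$. With $p=|I\cap L|$ and $q=|I\setminus L|$, these intervals contribute at most
$$
CK^2\|h\|_*\int_0^{|L|}\!\!\int_0^\infty\frac{pq^{1/4}+qp^{1/4}}{(p+q)^3}\,dq\,dp\lesssim K^2|L|^{1/4}\|h\|_* .
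$$

We have shown that
$$
\partial_sh_L=i[B_L,h_L]+(e^1-e^2)_L+O\big(K^2|L|^{1/4}\|h\|_*\big).
$$
The first term generates a unitary conjugation, which preserves the trace norm. We apply Duhamel's formula, divide by $|L|^{1/4}$ and take the supremum over $L$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let each of $F_1,F_2$ solve \eqref{prof} or \eqref{res}, with $\|F_j\|_{\cX([s_0,s_1])}\le\varepsilon$ small. Set $\chi=0$ if they solve the same equation, and $\chi=1$ otherwise. Then, for $s\in[s_0,s_1]$,
$$
\|F_1(s)-F_2(s)\|_2\lesssim e^{4\alpha s_1}\|F_1(s_1)-F_2(s_1)\|_2+\chi\varepsilon^3e^{-\delta s}.
$$
\end{proposition}

\begin{proof}
Set
$$
D=F_1-F_2,\quad d=\|D\|_2,\quad d_*=\|S_{F_1}-S_{F_2}\|_*,\quad E=\chi\varepsilon^3e^{-(2\delta-3\alpha)s}.
$$

\textbf{Estimation of $d_*$.} We apply Lemma \ref{lem:spin}, with $r_j$ equal to $R_s(F_j)$ or to $0$. When both solve \eqref{prof}, we write the source as $\kb{r_1-r_2}{F_1}+\kb{r_2}D$. In all cases, \eqref{st2} and Lemma \ref{lem:R} give
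\begin{equation}\label{dstar}
d_*(s)\le d_*(s_1)+C\int_s^{s_1}\big(\varepsilon^2d_*+\varepsilon^3e^{-(2\delta-3\alpha)\tau}d+\varepsilon e^{\alpha\tau}E\big)d\tau .
\end{equation}

\textbf{Estimation of $d$.} Let $f_1,f_2$ satisfy $\|f_j\|_2+\|f_j\|_\infty+e^{-\alpha s}\|f_j'\|_2\lesssim\varepsilon$, and let $g=f_1-f_2$. We claim that
\begin{equation}\label{claim}
|\im\langle g,\cN(f_1)-\cN(f_2)\rangle|\lesssim\varepsilon^2\|g\|_2^2+\varepsilon e^{2\alpha s}\|S_{f_1}-S_{f_2}\|_*\|g\|_2 .
\end{equation}
Split $\co$ at $|z|=\ell:=e^{-2\alpha s}$. The inner part $\nu$ has $[\nu]_{1/2}\lesssim e^{-\alpha s}$, so \eqref{diff} and \eqref{Qb} bound its contribution by the first term. The outer part of $\cN(f)$ is $H_ff$, where
$$
H_f(x)=\int_{|z|>\ell}(\Tr S_f-S_f)(x+z)\frac{dz}{|z|}
$$
is self-adjoint on $\cH$. Its contribution is therefore $\im\langle g,(H_{f_1}-H_{f_2})f_2\rangle$, and \eqref{st3} proves the claim.

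If at least one $F_j$ solves \eqref{res}, we use \eqref{claim} with $f_j=F_j$, and Lemma \ref{lem:R}. We obtain
\begin{equation}\label{d}
|\partial_sd|\lesssim\varepsilon^2d+\varepsilon e^{2\alpha s}d_*+E .
\end{equation}
If both solve \eqref{prof}, we use instead \eqref{eqv} and take $f_j=v_j=U_sF_j$. This is allowed by \eqref{U}, and $\|v_1-v_2\|_2=d$. By \eqref{diff} and \eqref{Qb}, the measure $\mu_s$ contributes $O(\varepsilon^2d^2)$ to $\partial_s(d^2)$. Next,
$$
S_{v_1}-S_{v_2}=\kb{U_sD}{U_sF_1}+\kb{U_sF_2}{U_sD}.
$$
We remove the operators $U_s$ one at a time, using \eqref{st2} and \eqref{U} with $\theta=\frac14$. This gives
$$
\|S_{v_1}-S_{v_2}\|_*\le d_*+C\varepsilon e^{(\alpha-1/8)s}d .
$$
Since $3\alpha\le\frac18$, \eqref{d} holds in this case too.

\textbf{Conclusion.} Let $y=d+\varepsilon^{-1}e^{2\alpha s}d_*$. The weight is increasing and $5\alpha\le2\delta$, so \eqref{dstar} and \eqref{d} give
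$$
y(s)\le y(s_1)+C\int_s^{s_1}\big(\varepsilon^2y+e^{3\alpha\tau}E\big)d\tau .
$$
By \eqref{st1}, $y(s_1)\lesssim e^{2\alpha s_1}d(s_1)$. The result follows from Gr\"onwall's lemma once $C\varepsilon^2\le\alpha$, because $2\delta-7\alpha\ge\delta$.
\end{proof}

The next statement contains both directions of Theorem \ref{th:field}. The scheme of matching two solutions at a late time is classical; see for instance \cite{HPTV}. The continuity estimate of Lemma \ref{lem:Q} is what prevents a loss of regularity.

\begin{proposition}\label{prop:shadow}
Let $F$ solve one of \eqref{prof} and \eqref{res}, with $\|F(0)\|_\Sigma\le\varepsilon$ small. Then the other equation has a solution $G$ with $\|G(0)\|_\Sigma\lesssim\varepsilon$ and
\begin{equation}\label{shadow}
\|F(s)-G(s)\|_2\lesssim\varepsilon^3e^{-\delta s},\qquad\|F(s)-G(s)\|_\infty\lesssim\varepsilon^2e^{-\delta s/3}
\end{equation}
for $s\ge0$. It is the only solution with small datum in $\Sigma$ such that $\|F-G\|_2=O(e^{-\delta s})$.
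\end{proposition}

\begin{proof}
By Proposition \ref{prop:apriori}, $\|F\|_{\cX([0,\infty))}\le4\varepsilon$. For $n\in\mathbb N$, let $G_n$ solve the other equation with $G_n(n)=F(n)$. Let $[s_0,n]\subset[0,n]$ be the largest interval such that $\|G_n\|_{\cX([s_0,n])}\le5\varepsilon$.

On this interval, Proposition \ref{prop:stab} shows that $G_n$ satisfies the first bound in \eqref{shadow}. The second follows by interpolation with the $H^1$ bounds. By \eqref{ap2} and Lemma \ref{lem:Q},
$$
\Big|\frac d{ds}\big(\|G_n'\|_2^2-\|F'\|_2^2\big)\Big|\lesssim\varepsilon^4\big(e^{-(\delta/6-2\alpha)s}+e^{-(2\delta-4\alpha)s}\big).
$$
The right side is integrable, and the difference vanishes at $s=n$. Hence $\|G_n'\|_2\le\|F'\|_2+C\varepsilon^2$, and
$$
\|G_n\|_{\cX([s_0,n])}\le4\varepsilon+C\varepsilon^2<5\varepsilon .
$$
It follows that $s_0=0$. Theorem \ref{th:cauchy} also gives $\|\xi G_n(0)\|_2\lesssim\|\langle\xi\rangle F(n)\|_2\lesssim\varepsilon$. Thus $\|G_n(0)\|_\Sigma\lesssim\varepsilon$.

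We now apply Proposition \ref{prop:stab} to $G_n$ and $G_{n+1}$ on $[0,n]$:
$$
\|G_{n+1}(0)-G_n(0)\|_2\lesssim e^{4\alpha n}\|G_{n+1}(n)-F(n)\|_2\lesssim\varepsilon^3e^{-(\delta-4\alpha)n}.
$$
So $G_n(0)$ converges in $L^2$ to some $G(0)$ with $\|G(0)\|_\Sigma\lesssim\varepsilon$. By Theorem \ref{th:cauchy}, $G_n(s)$ converges in $L^2$, for each $s$, to the solution $G(s)$ with this datum. This gives \eqref{shadow}. Uniqueness follows from Proposition \ref{prop:apriori} and from Proposition \ref{prop:stab} with $\chi=0$ and $s_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:field}]
We have $\|F(0)\|_\Sigma^2=\|X(1)\|_{H^1}^2+\|JX(1)\|_2^2$. By Theorem \ref{th:cauchy}(i) and \eqref{Qb}, this is comparable to $\|X(0)\|_\Sigma^2$ as soon as one of the two is small. For $t\ge1$, \eqref{fact}, \eqref{U} and Proposition \ref{prop:apriori} give
$$
t^{1/2}\|X(t)\|_\infty\le\|F\|_\infty+Ce^{-s/4}\|F\|_{H^1}\lesssim\varepsilon .
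$$
For $0\le t\le1$ we use the $H^1$ bound. The remaining assertions are the two cases of Proposition \ref{prop:shadow}.
\end{proof}

\section{Proof of the results for density operators}\label{sec:op}

Here $\cH=\ell^2$. If $\gamma=\sum\nu_j\kb{u_j}{u_j}$ is a spectral decomposition, then $f=(\sqrt{\nu_j}u_j)_j$ satisfies $\gamma_f=\gamma$ and $\|f\|_\Sigma^2=\Tr((1+x^2-\partial_x^2)\gamma)$. The operators $\gamma_f$ and $\int S_f\,dx$ have the same nonzero eigenvalues. Below, $V$ ranges over the unitary operators of $\cH$.

\begin{lemma}\label{lem:bures}
Let $\beta(f,g)=\inf_V\|f-Vg\|_2$. Then
$$
\beta(f,g)^2\le\|\gamma_f-\gamma_g\|_{\So}\le(\|f\|_2+\|g\|_2)\,\beta(f,g).
$$
\end{lemma}

\begin{proof}
This is the standard comparison of the Bures and trace distances. Write $\gamma_f=K_fK_f^*$, where the Hilbert-Schmidt operator $K_f:\ell^2\to L^2(\R;\mathbb C)$ has the components of $f$ as columns. The upper bound follows from H\"older's inequality and $\gamma_{Vg}=\gamma_g$. For the lower bound, polar decomposition gives
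$$
\sup_V\re\langle f,Vg\rangle=\|K_f^*K_g\|_{\So}=\|\gamma_f^{1/2}\gamma_g^{1/2}\|_{\So}\ge\Tr(\gamma_f^{1/2}\gamma_g^{1/2}).
$$
Hence $\beta(f,g)^2\le\Tr(\gamma_f^{1/2}-\gamma_g^{1/2})^2$. This is at most $\|\gamma_f-\gamma_g\|_{\So}$ by the Powers-St{\o}rmer inequality \cite{PS}.
\end{proof}

With Theorem \ref{th:cauchy}, the lemma shows that $\gamma_{X(t)}$ depends only on $\gamma_{X(0)}$, and likewise for $W$.

\begin{lemma}\label{lem:uniq}
Let $F_1,F_2$ solve the same equation, \eqref{prof} or \eqref{res}, and be small in $\cX([0,\infty))$. If $\|\gamma_{F_1(s)}-\gamma_{F_2(s)}\|_{\So}=o(e^{-8\alpha s})$, then $\gamma_{F_1}=\gamma_{F_2}$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:stab} to $F_1$ and $VF_2$, and take the infimum over $V$. We get
$$
\beta(F_1(s),F_2(s))\lesssim e^{4\alpha s_1}\beta(F_1(s_1),F_2(s_1)).
$$
By Lemma \ref{lem:bures}, the right side tends to $0$ as $s_1\to\infty$.
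\end{proof}

\begin{proof}[Proof of Theorem \ref{th:op}]
We have $\rho=|X|^2$ and $\widetilde\gamma(t)=\gamma_{F(\log t)}$. The decay and both existence statements follow from Theorem \ref{th:field} and Lemma \ref{lem:bures}. Both uniqueness statements follow from Lemma \ref{lem:uniq}, since $8\alpha<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
Let $c'=\min(c,\delta)$, take $\alpha<c'/8$, and write $\Gamma=\gamma_W$. By \eqref{scat}, the conserved operators $\int S_X$ and $\int S_W$ are equal. So $\gamma(0)$ and $\Gamma(s)$ have the same rank.

\textbf{Proof of (i).} If the rank is at most one, then $\cN_w(X)=0$ and $\widetilde\gamma$ is constant. Conversely, suppose that $\Gamma_+$ exists. Then $\|\Gamma(s)-\Gamma_+\|_{\So}=O(e^{-c's})$. Lemma \ref{lem:uniq}, applied to $W$ and $W(\cdot+\tau)$ for $0\le\tau\le1$, shows that $\Gamma$ is constant.

Let $\Lambda_\theta f=e^{\theta/2}f(e^\theta\cdot)$. The quantity $\im\langle W,\Lambda_\theta W\rangle$ depends only on $\Gamma$, so its time derivative vanishes:
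$$
\re\langle\cN(W),\Lambda_\theta W-\Lambda_{-\theta}W\rangle=0 .
$$
By \eqref{wedge}, $|\cN(f)|\lesssim\|f\|_{H^1}^2|f|$ pointwise. So $\langle\xi\rangle\cN(W)\in L^2$, and we may divide by $\theta$ and let $\theta\to0$. This gives $\re\langle\cN(W),\frac12W+\xi W'\rangle=0$.

On the other hand, differentiating $\cP_\co(\Lambda_\theta f)=e^\theta\cP_\co(f)$ gives
$$
4\re\langle\cN(f),\tfrac12f+\xi f'\rangle=\cP_\co(f)
$$
for Schwartz functions. This extends to $\Sigma$ by density, using Lemma \ref{lem:tri} and the pointwise bound above. Hence $\cP_\co(W)=0$. All the values of $W(s)$ are then collinear, and the rank is at most one.

\textbf{Proof of (ii).} Fix $\tau\ge0$ and write $S=S_W$. By the hypothesis, \eqref{scatop} and Lemma \ref{lem:bures}, there are real functions $\psi_s$ and unitary operators $V_s$ such that
$$
\|W(s+\tau)-e^{i\psi_s}V_sW(s)\|_2=O(e^{-c's/2}).
$$
Multiplying $f$ by a phase does not change $S_f$. So \eqref{st1} and Lemma \ref{lem:spin}, applied on $[0,s]$ to the solutions $W(\cdot+\tau)$ and $V_sW$, give
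$$
\|S(\tau)-V_sS(0)V_s^*\|_*=O\big(e^{(C\varepsilon^2-c'/2)s}\big)\longrightarrow0 .
$$
Therefore $\Tr(S_IS_L)=\int_I\int_L|\Gamma|^2$ takes the same value at times $0$ and $\tau$, for all intervals $I,L$. This is the first assertion.

For the second, fix disjoint compact intervals $I_1<I_2<I_3$. The derivative of $\Tr(S_{I_1}S_{I_2})$ at $s=0$ is a continuous real polynomial in $W(0)\in\Sigma$. It suffices to show that this polynomial is not identically zero.

Take $W(0)=\sum_j\phi_je_j$, with $\phi_j\in C_c^\infty(I_j)$ normalised in $L^2$, and
$$
e_1=(1,0),\qquad e_2=\tfrac1{\sqrt2}(1,1),\qquad e_3=\tfrac1{\sqrt2}(1,i).
$$
Set $P_j=\kb{e_j}{e_j}$ and $c_{jk}=\iint|\phi_j(x)|^2|\phi_k(y)|^2|x-y|^{-1}dx\,dy$ for $j\ne k$. By \eqref{spin}, $\partial_sS_{I_j}=i\lambda\sum_{k\ne j}c_{jk}[P_k,P_j]$ at $s=0$. The derivative in question is then
$$
i\lambda(c_{13}-c_{23})\Tr(P_3[P_1,P_2])=\tfrac\lambda2(c_{23}-c_{13})\ne0 .
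$$

\textbf{Proof of (iii).} Take $W(0)=\phi_1e_1+\phi_2e_2$, where now $e_1,e_2$ are orthonormal and the $\phi_j\in C_c^\infty(I_j)$ are small and nonzero. Let $\psi_j(x)=\int|\phi_j(y)|^2|x-y|^{-1}dy$ for $x\notin I_j$. The solution of \eqref{res} is
$$
W(s)=e^{-i\lambda s\psi_2}\phi_1e_1+e^{-i\lambda s\psi_1}\phi_2e_2 .
$$
The derivative of $\psi_2$ does not vanish on $I_1$, nor that of $\psi_1$ on $I_2$. So $\Gamma(s)$ tends weakly to $0$, while its trace is a positive constant. The solution given by the converse part of Theorem \ref{th:op} has the required property.
\end{proof}

\section{Proof of Theorem \ref{th:large}}\label{sec:large}

In this section, constants may depend on the solution. We use $v$ from \eqref{fact}, so that $S=S_v$, and we set $\varrho=|v|^2=t\rho(t,t\,\cdot)$. With $b=ae^{-s}$,
$$
w_s=\lambda(b^2+z^2)^{-1/2},\qquad\dot w_s:=\partial_sw_s=\lambda b^2(b^2+z^2)^{-3/2}\le w_s .
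$$
A \emph{weak solution} of \eqref{spin} is a map $S\in C(\R;L^1(\R;\So))$ such that, for all scalar $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{weak}
\frac d{ds}\int\varphi S\,dx=\frac{i\lambda}2\iint\frac{\varphi(x)-\varphi(y)}{|x-y|}[S(y),S(x)]\,dx\,dy .
\end{equation}
This symmetrisation is the one used for the vorticity equation in \cite{S}.

\textbf{The pseudo-conformal law.} We adapt the classical argument of \cite{GV,TY}. Set $\cK=e^{-s}\|v'\|_2^2$ and $\cE=\cK+\cP_{w_s}(v)$. Let $\nu_s=1_{1/k<|z|<k}w_s$. Since $v\in C(H^1)\cap C^1(H^{-1})$, \eqref{eqv} and \eqref{lin} give
\begin{align*}
\frac d{ds}\cP_{\nu_s}(v)&=\cP_{\dot\nu_s}(v)+4\re\langle\partial_sv,\cN_{\nu_s}(v)\rangle\\
&=\cP_{\dot\nu_s}(v)-2e^{-s}\cQ_{\nu_s}(v;v')-4\im\langle\cN_{w_s}(v),\cN_{\nu_s}(v)\rangle .
\end{align*}
The last term tends to $0$ as $k\to\infty$. Passing to the limit in the integrated identity and using \eqref{flux}, we get
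\begin{equation}\label{pc}
\partial_s\cE=-\cK+\cP_{\dot w_s}(v).
\end{equation}
We claim that
\begin{equation}\label{bounds}
\sup_{s\ge0}\cE(s)<\infty,\qquad\int_0^\infty\cK\,ds<\infty .
\end{equation}
This is immediate if $a=0$, so let $a>0$. By \eqref{pc} and $\dot w_s\le w_s$, we have $\partial_s(e^{-s}\cE)\le-2e^{-s}\cK$. So $e^{-s}\cE$ is nonincreasing, and $q:=e^{-s}\|v'\|_2$ tends to $0$ along a sequence of times. By Young's inequality,
$$
e^{-s}\cP_{w_s}(v)\le\|w(e^s\cdot)\|_2\|\varrho\|_1\|\varrho\|_2\lesssim q^{1/2}.
$$
Hence $e^{-s}\cE\to0$, and therefore $q\to0$ as $s\to\infty$. The cancellation \eqref{wedge} now gives
$$
\cP_{\dot w_s}(v)\le\|v\|_\infty^2\int\dot w_s(z)\|\delta_zv\|_2^2\,dz\lesssim b^{3/2}\|v'\|_2^{5/2}\lesssim q^{1/2}\cK,
$$
where we used $\|\delta_zv\|_2^2\lesssim(|z|\|v'\|_2)^{3/2}$. So $\partial_s\cE\le-\cK/2$ for large $s$, which proves \eqref{bounds}.

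\textbf{Convergence of the density.} We have $\partial_s\varrho=-e^{-s}j'$, with $j=\im\langle v,v'\rangle$. For $\kappa>0$ and $p,p_0\ge0$, let
$$
\Psi(p,p_0)=\frac{(p-p_0)^2}{p+p_0+\kappa}.
$$
Its second derivatives are $O(1/(p+p_0))$, uniformly in $\kappa$. Fix $s_0$ and write $\varrho_0=\varrho(s_0)$. Since $|j|+|\varrho'|\lesssim|v||v'|$,
\begin{align*}
\frac d{ds}\int\Psi(\varrho,\varrho_0)\,dx&=e^{-s}\int j\,\big(\Psi_{pp}\,\varrho'+\Psi_{pp_0}\,\varrho_0'\big)dx\\
&\lesssim e^{-s}\big(\|v'(s)\|_2^2+\|v'(s_0)\|_2^2\big).
\end{align*}
We integrate from $s_0$, let $\kappa\to0$ and use the Cauchy-Schwarz inequality:
$$
\sup_{s\ge s_0}\|\varrho(s)-\varrho(s_0)\|_1^2\lesssim\cK(s_0)+\int_{s_0}^\infty\cK\,ds .
$$
By \eqref{bounds}, the right side tends to $0$ along a sequence $s_0\to\infty$. So $\varrho(s)$ converges in $L^1$.

\textbf{Compactness.} On the span of $u_1,u_2\in\cH$, the operator $\kb{u_1}{u_1}-\kb{u_2}{u_2}$ has eigenvalues with sum $|u_1|^2-|u_2|^2$ and product $-|u_1\wedge u_2|^2$. Hence
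$$
\|S(x)-S(y)\|_{\So}\le|\varrho(x)-\varrho(y)|+2|v(x)\wedge v(y)| .
$$
For $0<\ell<1$, consider the probability density
$$
\phi_\ell(z)=\frac{1_{\ell^2<|z|<\ell}}{2|z|\log(1/\ell)} .
$$
As soon as $b\le\ell^2$, we have $\phi_\ell\lesssim w_s/\log(1/\ell)$. Then \eqref{bounds} gives
$$
\int_{-R}^R\|S-\phi_\ell*S\|_{\So}dx\le\sup_{|z|<\ell}\|\delta_z\varrho\|_1+C\Big(\frac R{\log(1/\ell)}\Big)^{1/2}.
$$
Next, let $\Pi$ be a finite rank orthogonal projection of $\cH$. Then
$$
\int\|S-\Pi S\Pi\|_{\So}dx\le2\|v\|_2\|(1-\Pi)v\|_2 .
$$
The right side is independent of $s$, because $\int S\,dx$ is conserved, and it is small for a suitable $\Pi$.

We choose $R$, then $\ell$, then $\Pi$, using the convergence of $\varrho$. For all large $s$, the function $S(s)$ is then as close as we wish to $1_{[-R,R]}\,\phi_\ell*(\Pi S(s)\Pi)$. These functions form a precompact family, by the Riesz-Kolmogorov theorem. Hence $\{S(s):s\ge0\}$ is precompact in $L^1(\R;\So)$.

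\textbf{The limit equation.} By \eqref{eqv},
$$
\frac d{ds}\int\varphi S=\frac i2\iint(\varphi(x)-\varphi(y))w_s(x-y)[S(y),S(x)]+O_\varphi(e^{-s}\|v'\|_2).
$$
The error is $O(e^{-s/2})$ by \eqref{bounds}. The kernel is uniformly bounded and converges almost everywhere to the one in \eqref{weak}. In particular, each map $s\mapsto\int\varphi S$ is Lipschitz on $[0,\infty)$. With precompactness, this makes $S$ uniformly continuous with values in $L^1(\R;\So)$. The Arzel\`a-Ascoli theorem provides the subsequence, and dominated convergence gives \eqref{weak} in the limit. \qed

\appendix

\section{Proof of Theorem \ref{th:cauchy}}

Both equations have the form
$$
i\partial_tu=-\sigma u''+\cN_w(u),\qquad\sigma\in\{0,\tfrac12\},
$$
with $w$ as in \eqref{hyp}. The nonlinearity may lose derivatives, so we use an energy method. Only Lemmas \ref{lem:tri}, \ref{lem:diff} and \ref{lem:Q} are needed, and they concern fixed functions.

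\textbf{A priori identities.} Let $u_1,u_2$ be solutions in $L^\infty(H^1)\cap C(L^2)$. By \eqref{diff},
\begin{equation}\label{A1}
\frac d{dt}\|u_1-u_2\|_2^2=2\int_0^1\cQ_w\big(u_2+\theta(u_1-u_2);u_1-u_2\big)d\theta .
\end{equation}
With \eqref{Qb}, this gives uniqueness and the Lipschitz dependence in $L^2$.

Now take $u_2=u$ and $u_1=u(\cdot+\tau)$, where the translation is in space. Integrate \eqref{A1} in time, divide by $\tau^2$ and let $\tau\to0$. By the continuity of $\cQ_w$,
\begin{equation}\label{A2}
\frac d{dt}\|u'\|_2^2=2\cQ_w(u;u')=O(\|u\|_{H^1}^4).
\end{equation}
So $u$ is weakly continuous in $H^1$ with continuous norm, that is, $u\in C(H^1)$.

For every bounded self-adjoint operator $A$ on $\cH$, the invariance of $\cP_w$ under $e^{i\theta A}$ gives $\im\langle Au,\cN_w(u)\rangle=0$. Hence $\int S_u\,dx$ is conserved. The flow commutes with unitary operators by uniqueness.

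\textbf{Local existence.} The measure $w^k=1_{1/k<|z|<k}w$ is finite, so $\cN_{w^k}$ is locally Lipschitz on $H^1$. Let $u^k$ be the corresponding solutions. The bounds \eqref{Qb} are uniform in $k$. By \eqref{A2}, the $u^k$ therefore exist and are bounded in $H^1$ on a common interval, whose length depends only on the $H^1$ norm of the datum.

By Lemma \ref{lem:tri}, and the bound $k^{-1}\|f\|_2^3$ for the part $|z|\ge k$ of $\co$,
$$
\|\cN_{w-w^k}(f)\|_2\le o(1)\|f\|_{H^1}^3\qquad\text{as }k\to\infty .
$$
The computation leading to \eqref{A1} then shows that $(u^k)$ is a Cauchy sequence in $C(L^2)$. Its limit is a solution.

\textbf{Equation \eqref{HF}.} The $u^k$ conserve the mass and the energy $\|u'\|_2^2+\cP_{w^k}(u)$. By \eqref{wedge}, $\int|u(x)\wedge u(x+z)|^2dx\le\|u\|_\infty^2\|\delta_zu\|_2^2$. We use this for $\mu$ and for the part $|z|\le1$ of $\co$, and obtain, uniformly in $k$,
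$$
|\cP_{w^k}(u)|\lesssim\|u\|_2^4+\|u\|_2^{3-\eta}\|u'\|_2^{1+\eta}.
$$
Since $1+\eta<2$, the $H^1$ norm is bounded uniformly in $t$ and $k$. The bound is a constant times the initial norm when the latter is at most $1$. These bounds pass to the limit, so the solution is global.

By Galilean invariance, $e^{i\tau J}X=e^{i\tau x-i\tau^2t/2}X(t,x-\tau t)$ is also a solution. If $X(t_0)\in\Sigma$, then \eqref{A1} gives $\|e^{i\tau J}X-X\|_2=O(\tau)$, locally uniformly in time. So $JX\in L^2$. Dividing \eqref{A1} by $\tau^2$ and letting $\tau\to0$ gives the identity in (i). Continuity in $\Sigma$ follows as for $H^1$.

\textbf{Equation \eqref{res}.} By Lemma \ref{lem:tri}, $\partial_sW\in C(H^{3/4})$, so the equation holds pointwise. Since $\langle u,n(u,v)\rangle$ is real, $|W(s,\xi)|$ is independent of $s$. By \eqref{A2} and Lemma \ref{lem:Q},
$$
\|W'(s)\|_2\le e^{C\|W(s_0)\|_\infty^2|s-s_0|}\|W'(s_0)\|_2 .
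$$
The solution is therefore global, and $\xi W\in C(\R;L^2)$ by dominated convergence. \qed

\end{document}
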